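\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ud}{\,\mathrm{d}}

\title[The Lipschitz cost of optimal flows]{The Lipschitz Cost of Optimal Flows for Non-Equilibrium Importance Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flow-based estimators of normalizing constants can in principle have zero variance, but this does not tell us what a flow of moderate stiffness can achieve in high dimension. We determine the worst-case trade-off. Let $e^D$ be the relative second moment of vanilla importance sampling. For any log-concave base and any target, some $L$-Lipschitz transport map has weights at most the $L$-th root of the vanilla weights, and the exponent $1/L$ is optimal. For a Gaussian base and a potential with Hessian at most $\beta$, non-equilibrium importance sampling (NEIS) reaches relative variance $\epsilon$ with an autonomous velocity field of Lipschitz constant $\max\{\log(D/\epsilon),\frac12\log\beta\}+O(1)$. Neither the dimension, the number of modes nor the energy barriers enter otherwise. We prove lower bounds, valid for all velocity fields, which show that both logarithms are needed for bounded variance, with these leading constants. Zero variance is exponentially more expensive: for certain Gaussian mixtures in $\R^d$, a Lipschitz constant $\log d+O(1)$ gives variance one, whereas zero variance requires at least $c\sqrt d$.
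\end{abstract}

\maketitle

\section{Introduction}

Let $U_1:\R^d\to\R$ be a potential. This paper concerns the Monte Carlo computation of
\[
\Z_1:=\int_{\R^d}e^{-U_1(x)}\ud x,
\]
the quantity behind free energies in statistical mechanics and Bayes factors in statistics. Write $\rho_1=e^{-U_1}/\Z_1$ for the target and $\rho_0$ for a base density that we can sample. The vanilla estimator averages $e^{-U_1}/\rho_0$ over samples from $\rho_0$. Its relative variance is $e^D-1$, where
\begin{equation}\label{eq:D}
D:=\log\int\rho_1^2/\rho_0 .
\end{equation}
Since $D$ is additive over independent coordinates, this variance is usually exponential in $d$.

One remedy is to move the samples along a flow before weighting them. Normalizing flows (NF) use the endpoint of each trajectory \cite{PNRML}. Non-equilibrium importance sampling (NEIS), due to Rotskoff and Vanden-Eijnden \cite{RV}, averages along the flowlines of an autonomous field. Cao and Vanden-Eijnden \cite{CV} asked how small the NEIS variance can be made. On the torus, under a Morse condition, they obtained zero variance from the solution of a Poisson equation. Their result uses flowlines of infinite duration, while their trained fields are integrated over unit time. They also argued that a good NEIS field should be easier to obtain than a good transport map.

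Running a field for longer is the same as multiplying it by a constant. A quantitative version of their question therefore needs a budget, and a natural one is the product $\Lambda$ of the Lipschitz constant and the integration time. This product controls the stiffness of the ODE and the amplification of errors. What is known about exact transport is discouraging. A map that sends $\mathcal N(0,1)$ to $\frac12\mathcal N(-a,1)+\frac12\mathcal N(a,1)$ has Lipschitz constant at least $e^{a^2/2}$ \cite{SDDD}. A flow that generates it thus needs $\Lambda\ge a^2/2\ge D/2$. We show that for importance sampling the right budget is $\log D$. Our \textbf{main contributions} are:

\begin{itemize}
\item For every smooth target with finite vanilla variance, NEIS with budget $\Lambda$ reduces the logarithm of the second moment from $D$ to $O(De^{-\Lambda})$, once $\Lambda$ is large enough to resolve the smallest scale of the target (Theorem~\ref{thm:neis}).
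\item For every log-concave base and every target, an $L$-Lipschitz map divides both $D$ and the Kullback--Leibler divergence by $L$ (Theorem~\ref{thm:map}). Smooth multimodal targets therefore admit polynomially conditioned normalizing flows, made of logarithmically many residual blocks (Corollary~\ref{cor:nf}).
\item These rates are sharp for Gaussian mixtures (Theorem~\ref{thm:lower}). In the worst case, NEIS and NF need the same budget to leading order for bounded variance. Averaging along flowlines makes up for the lack of time dependence in the field, but it does not lower this threshold.
\item A topological obstruction forces the NEIS variance for these mixtures to be at least $e^{-C\Lambda^2}$ for $1\le\Lambda\le c\sqrt d$. In particular, zero variance requires an exponentially larger budget than bounded variance.
\end{itemize}

\subsection*{Related works}
A discrete-time form of NEIS appears in \cite{NEO}, and autonomous transport is studied in \cite{DF,BTM}. We are not aware of earlier bounds on the optimal NEIS variance in terms of the Lipschitz constant.

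For transport maps, many results show what Lipschitz generators cannot do \cite{CCDD,TIDM,SDDD,VNRC,TLEB}. Our use of Gaussian isoperimetry follows \cite{TIDM,SDDD}. Positive results on exact Lipschitz transport concern log-concave targets and their perturbations \cite{Caf,MS,Ste}; by the example above, their constants must deteriorate exponentially with the barriers. Well-conditioned affine coupling approximations are known for log-concave targets \cite{LPSR}. General targets can be approximated in $L^1$ by bi-Lipschitz maps if the constants are allowed to grow \cite{IS}. In \cite{CLTX}, displacement convexity is used to bound the number of blocks of a proximal flow logarithmically, with Lipschitz bounds on the inverse blocks entering as a hypothesis. That a well-conditioned monotone map is generated by a field with logarithmic Lipschitz constant is due to \cite{TRZM}; Lemma~\ref{lem:iso} is a variant of their result.

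The two facts behind Theorem~\ref{thm:map} are classical. They are the pointwise inequality in McCann's transport proof of the Pr\'ekopa--Leindler inequality, and the Lipschitz bound on the inverse of a displacement interpolant \cite{McC97,Vil}. Our observation is that together they give an optimal bound on importance weights. Most of the work below goes into the upper and lower bounds for NEIS.

\subsection*{Notations}
We identify densities with measures and write $\E_k$ for the expectation under $\rho_k$. The standard Gaussian density on $\R^n$ is $\gamma_n$, and $\Phi$ is the distribution function of $\gamma_1$. The pushforward of $\rho$ by $T$ is $T\#\rho$, the open ball is $B(x,r)$, and $\|\cdot\|$ is the operator norm. For a probability measure $q$, let $D(\rho_1\|q):=\log\E_1[\mathrm d\rho_1/\mathrm dq]$. Importance sampling from $q$ has relative variance $e^{D(\rho_1\|q)}-1$, and $\KL(\rho_1\|q)\le D(\rho_1\|q)$.

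\section{Flow-based NEIS method and its cost}

Let $b:\R^d\to\R^d$ be smooth and Lipschitz, with flow map $X_t$. Set $F^{(k)}_t(x)=\rho_k(X_t(x))\det\nabla X_t(x)$. For a window $t_-<t_+$, the finite-time NEIS estimator of \cite[Proposition 2.1]{CV} is $\Z_1\A(x)$ with $x\sim\rho_0$, where
\[
\A(x):=\int_{t_-}^{t_+}\frac{F^{(1)}_t(x)}{\int_{t-t_+}^{t-t_-}F^{(0)}_s(x)\ud s}\ud t .
\]
The product $\Z_1\A$ can be evaluated without knowing $\Z_1$. By the group property of the flow,
\begin{equation}\label{eq:A}
\A(x)=\int_{t_-}^{t_+}\frac{\rho_1}{\bar\rho}\big(X_t(x)\big)\ud t,\qquad \bar\rho:=\int_{t_-}^{t_+}X_t\#\rho_0\ud t .
\end{equation}
For a Borel set $K$, let $\A_K$ be \eqref{eq:A} with $\rho_1\mathbf 1_K$ in place of $\rho_1$. Fubini's theorem gives
\begin{equation}\label{eq:AK}
\E_0\A_K=\rho_1(K).
\end{equation}
In particular $\E_0\A=1$, and the relative variance is $\E_0\A^2-1$. Rescaling time so that the window lies in $[-1,1]$, we define the optimal second moment at budget $\Lambda$ by
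\[
\M(\Lambda):=\inf\big\{\E_0\A^2:\ b\in C^\infty(\R^d,\R^d),\ \Lip(b)\le\Lambda,\ -1\le t_-<t_+\le1\big\}.
\]

\section{Optimal NEIS at a given Lipschitz constant}

\begin{assumption}\label{ass}
The base is $\rho_0=\gamma_d$. The potential $U_1$ is smooth, with $\nabla^2U_1\preceq\beta I$ for some $\beta\ge1$. The quantity $D$ in \eqref{eq:D} is finite.
\end{assumption}

No lower bound on the Hessian is imposed, and no functional inequality. Finiteness of $D$ is also a standing assumption in \cite{CV}.

\begin{theorem}[Variance reduction by autonomous flows]\label{thm:neis}
Let $d\ge2$ and let Assumption~\ref{ass} hold. For every $\Lambda>2\pi+\frac12\log\beta$,
\begin{equation}\label{eq:main}
\log\M(\Lambda)\le D\,e^{2\pi-\Lambda}.
\end{equation}
In particular, for each $\epsilon\in(0,1]$ there is a smooth autonomous field with
\[
\Lip(b)\le\max\big\{\log(2D/\epsilon),\tfrac12\log\beta\big\}+7
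\]
whose NEIS estimator, on a window $[t_-,1]$ with $0<t_-<1$, has relative variance at most $\epsilon$. If the window is required to be $[0,1]$, then \eqref{eq:main} holds with $\log4$ added to its right side.
\end{theorem}

The proof is in Appendix~\ref{app:neis}. The field carries each sample once around a large loop, which accounts for the term $2\pi$. Along the way it transports the $d-1$ transverse coordinates. The average along the flowline takes care of the remaining coordinate.

As an example, take any mixture of Gaussians $\mathcal N(\mu,\Sigma)$ with $|\mu|\le a$ and $\beta^{-1}I\preceq\Sigma\preceq I$. The Hessian bound is preserved by mixing, and $\rho_1\mapsto\int\rho_1^2/\rho_0$ is convex. Hence Assumption~\ref{ass} holds with
\begin{equation}\label{eq:mix}
D\le a^2+\tfrac d2\log\beta .
\end{equation}
The budget is logarithmic in $a$, $d$, $\beta$ and $1/\epsilon$, whatever the number of components.

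\subsection*{Connection to transport maps and normalizing flows}
The transverse transport comes from the following result, which needs no assumption on the target.

\begin{theorem}[Lipschitz maps take roots of the weights]\label{thm:map}
Let $\rho_0$ be a positive log-concave probability density on $\R^d$, let $\rho_1$ be any probability density, and let $L>1$. There is an $L$-Lipschitz map $T$, the gradient of a convex function, such that $q=T\#\rho_0$ satisfies
\begin{equation}\label{eq:root}
q\ge\rho_0^{1/L}\rho_1^{1-1/L}\ \text{ as measures},\qquad\text{and hence}\qquad \frac{\mathrm d\rho_1}{\mathrm dq}\le\Big(\frac{\rho_1}{\rho_0}\Big)^{1/L}.
\end{equation}
Consequently,
\begin{equation}\label{eq:div}
\KL(\rho_1\|q)\le\frac{\KL(\rho_1\|\rho_0)}L,\qquad D(\rho_1\|q)\le\frac DL .
\end{equation}
\end{theorem}

An exact map must carry almost no mass into the barriers, and this forces it to stretch enormously. An importance sampler only has to avoid undersampling. It can leave a small fraction of its samples in the barriers, and \eqref{eq:root} shows that this freedom is always enough.

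\begin{corollary}[Well-conditioned normalizing flows]\label{cor:nf}
Let Assumption~\ref{ass} hold and let $L>1$ satisfy $L\ge\sqrt\beta$. The map in Theorem~\ref{thm:map} can be taken to have the following properties.
\begin{enumerate}
\item[(i)] It is a smooth diffeomorphism with $L^{-1}I\preceq\nabla T\preceq LI$.
\item[(ii)] It is the time-one map of a smooth time-dependent gradient field whose Lipschitz constant in space is at most $\log L$.
\item[(iii)] It is a composition of $\lceil\log_{3/2}L\rceil$ smooth maps $\id+f_j$ with $\Lip(f_j)\le\frac12$.
\end{enumerate}
\end{corollary}

Both results are proved in Appendix~\ref{app:map}. The maps in (iii) have the form of the blocks of an invertible residual network \cite{BGCDJ}. For a numerical illustration, the ten-dimensional mixture of \cite{CV} has $\beta=10$ and vanilla variance about $2.15\times10^6$, so $D\approx14.6$. By (ii), a time-dependent field with Lipschitz constant $3.1$ brings this variance below one.

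\section{Lower bounds}

For NEIS, a lower bound has to deal with two new features. A sample may meet the target at any time, and the speed $|b|$ is unconstrained. Throughout this section $\rho_0=\gamma_d$, and $c,C,d_0$ are positive absolute constants.

\begin{theorem}[Sharpness, and the cost of zero variance]\label{thm:lower}
For every $d\ge d_0$ there is a mixture $\rho_1$ of Gaussians with identity covariance, satisfying Assumption~\ref{ass} with $\beta=1$ and $D\le1600\,d$, such that:
\begin{enumerate}
\item[(i)] every $L$-Lipschitz map $T$ with $L\ge1$ satisfies $D(\rho_1\|T\#\rho_0)\ge \frac d{8L}-3e^{-d/3}$;
\item[(ii)] $\log\M(\Lambda)\ge\frac d8e^{-\Lambda}-2\Lambda-C$ for all $\Lambda\ge0$;
\item[(iii)] $\M(\Lambda)-1\ge e^{-C\Lambda^2}$ for $1\le\Lambda\le c\sqrt d$.
\end{enumerate}
\end{theorem}

For this target, let $\Lambda_*$ be the infimum of the budgets at which NEIS has relative variance at most one. Theorem~\ref{thm:neis} and part (ii) give
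\[
\log d-\log\log d-C\le\Lambda_*\le\log d+C .
\]
For time-dependent flows, Corollary~\ref{cor:nf} and part (i) show that the budget for relative variance $\epsilon\in[e^{-d/3},1]$ is $\log(d/\epsilon)+O(1)$. Likewise, the optimal number of residual blocks is $\log_{3/2}(d/\epsilon)+O(1)$. By part (iii), no zero-variance NEIS field has Lipschitz constant below $c\sqrt d$.

The reason for (iii) is that a flowline can visit only $O(\Lambda)$ modes. If every flowline visited a mode, the sets of initial conditions leading to the different modes would cover the base with multiplicity $O(\Lambda)$. Covers by small sets with such low multiplicity do not exist in high dimension.

Two other features of the upper bounds are also unavoidable.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] For every $d$ and $L>1$, neither inequality in \eqref{eq:div} holds for all targets with a factor smaller than $1/L$.
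\item[(ii)] Let $d\ge d_0$, $\beta\ge1$ and $\rho_1=\mathcal N(0,\beta^{-1}I)$. If $\M(\Lambda)\le2$, then $\Lambda\ge\frac{d-1}{d+2}\cdot\frac12\log\beta-2$.
\end{enumerate}
\end{proposition}

The proofs are in Appendix~\ref{app:lower}.

\section{Variational formulation}

The guarantee of Corollary~\ref{cor:nf} is met by a convex problem. Let $\mathcal C_L$ be the convex set of smooth $\psi$ with $L^{-1}I\preceq\nabla^2\psi\preceq LI$. The map $(\nabla\psi)^{-1}$ pushes $\rho_0$ to $q_\psi:=\rho_0(\nabla\psi)\det\nabla^2\psi$.

\begin{proposition}[Global minimum]
Under the hypotheses of Corollary~\ref{cor:nf}, the loss $\psi\mapsto D(\rho_1\|q_\psi)$ is convex on $\mathcal C_L$. Every local minimizer with finite loss is global, and its loss is at most $D/L$.
\end{proposition}

Indeed, $-\log q_\psi(x)$ is convex in $\psi$ for each $x$, as in likelihood training of monotone maps \cite{MMPS}. H\"older's inequality then shows that $\log\int\rho_1^2/q_\psi$ is convex, and Corollary~\ref{cor:nf}(i) supplies a point of $\mathcal C_L$ with loss at most $D/L$.

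Theorem~\ref{thm:map} can also be applied to a flow that is already trained. If $T_0$ is a diffeomorphism, take $T_0^{-1}\#\rho_1$ as the target. It follows that one more $2$-Lipschitz layer, placed before $T_0$, can always halve the remaining divergence.

\section{Conclusion and outlook}

The stiffness that a flow needs in order to be a good importance sampler is governed by $\log D$ and by the smallest scale of the target. Energy barriers make exact transport ill-conditioned, but they affect this budget only through these two quantities. The worst-case threshold for bounded variance is the same, to leading order, for autonomous NEIS and for time-dependent normalizing flows.

Our results concern existence and regularity. They do not bound the size of a network that represents the flow, or the cost of training it. The proof of Theorem~\ref{thm:neis} also gives no bound on the radius of the loop, and hence none on $|b|$. Finally, beyond the threshold the optimal NEIS variance for the mixture of Theorem~\ref{thm:lower} is only located between $e^{-C\Lambda^2}$ and $Cde^{-\Lambda}$. If the first rate is closer to the truth, NEIS would have an advantage over normalizing flows at high precision even in the worst case. We leave this question open.

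\appendix

\section{Proof of Theorem~\ref{thm:map} and Corollary~\ref{cor:nf}}\label{app:map}

\subsection{Preliminaries}
We use three known facts about probability densities $f,g$ on $\R^n$.
\begin{enumerate}
\item[(F1)] There is a lower semicontinuous convex function $\psi$ whose gradient $S=\nabla\psi$, the Brenier map, pushes $f$ to $g$ \cite{McC95}. At $f$-almost every point, $\psi$ is twice differentiable in the sense of Alexandrov and $f=g(S)\det\nabla^2\psi$ \cite[Theorem 4.4]{McC97}.
\item[(F2)] If $f$ and $g$ are smooth and positive on $\R^n$, then $S$ is smooth \cite{CF}.
\item[(F3)] If moreover $g=\gamma_n$, $f$ has finite second moment and $-\nabla^2\log f\preceq\beta I$, then $0\preceq\nabla S\preceq\sqrt\beta\,I$. This is Caffarelli's contraction theorem \cite{Caf}, as stated in \cite[Theorem 1]{CP}.
\end{enumerate}
The determinant is log-concave on positive semidefinite matrices. So if $g$ is log-concave and $\tau\in[0,1]$, then at each point where the equation in (F1) holds,
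\begin{equation}\label{eq:PL}
g\big(\tau x+(1-\tau)S(x)\big)\det\big(\tau I+(1-\tau)\nabla^2\psi(x)\big)\ge g(x)^\tau f(x)^{1-\tau}.
\end{equation}

We also record that Assumption~\ref{ass} implies
\begin{equation}\label{eq:decay}
\rho_1(x)\le e^{(\beta d+D)/2}\,e^{-|x|^2/4}.
\end{equation}
To see this, put $h=\rho_1^2/\rho_0$, so that $\nabla^2\log h\succeq-2\beta I$. For $\xi\sim\gamma_d$, Jensen's inequality gives $e^D\ge\E h(x+\xi)\ge\exp\E\log h(x+\xi)\ge e^{-\beta d}h(x)$.

\subsection{Proof of Theorem~\ref{thm:map}}
Let $\delta=1/L$, and apply (F1) with $f=\rho_1$ and $g=\rho_0$. The function $\psi_\delta=(1-\delta)\psi+\delta|x|^2/2$ is $\delta$-strongly convex. Its Legendre transform is therefore differentiable on $\R^d$, with an $L$-Lipschitz gradient $T$. Wherever $G=\nabla\psi_\delta$ exists, $T(G(x))=x$.

Let $E$ be a Borel set of points at which the conclusions of (F1) hold. Then $G$ is injective on $E$ and $G(E)\subset T^{-1}(E)$. The area formula and \eqref{eq:PL} give
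\[
q(E)\ge\rho_0(G(E))=\int_E\rho_0(G)\det\nabla^2\psi_\delta\ge\int_E\rho_0^\delta\rho_1^{1-\delta}.
\]
Since $\delta<1$, every $\rho_1$-null set is null for $\rho_0^\delta\rho_1^{1-\delta}$. This proves the first part of \eqref{eq:root}. Multiplying it by $(\rho_1/\rho_0)^\delta$ gives the second part. Taking logarithms and integrating gives the bound on $\KL$. Finally, $\E_1[(\rho_1/\rho_0)^\delta]\le e^{\delta D}$ by Jensen's inequality. \qed

\subsection{Proof of Corollary~\ref{cor:nf}}
Put $\lambda=\log L$. For $s\in[0,1]$ define
\[
\alpha(s)=\frac{\sinh(s\lambda)}{\sinh\lambda},\qquad \kappa(s)=\frac{\sinh((1-s)\lambda)}{\sinh\lambda}.
\]
Then $\alpha+\kappa\le1$, and $\alpha+\kappa e^{\pm\lambda}=e^{\pm(1-s)\lambda}$.

\begin{lemma}\label{lem:iso}
Let $G:\R^n\to\R^n$ be smooth. Suppose that at each point $\nabla G=H+E$, where $H$ is symmetric with spectrum in $[1/L,L]$ and $\|E\|\le\eta\le1/(2L)$. Then $G_s=\alpha(s)\,\id+\kappa(s)G$ is a diffeomorphism for each $s$. The field $v_s=(\partial_sG_s)\circ G_s^{-1}$ has time-one map $G^{-1}$, and $\|\nabla v_s\|\le\lambda+C_L\eta$, where $C_L$ depends only on $L$.
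\end{lemma}

\begin{proof}
For $h\in[1/L,L]$, the function $\alpha+\kappa h$ is a convex combination of $e^{(1-s)\lambda}$ and $e^{-(1-s)\lambda}$, with weights independent of $s$. Hence
\begin{equation}\label{eq:eig}
\alpha+\kappa h\ge1/L,\qquad|\alpha'+\kappa'h|\le\lambda(\alpha+\kappa h).
\end{equation}
The symmetric part of $\nabla G_s$ is thus at least $I/(2L)$, so $G_s$ is a diffeomorphism. The flow of $v$ is $G_s\circ G_0^{-1}$, with $G_0=G$ and $G_1=\id$. Moreover
\[
(\nabla v_s)\circ G_s=(\alpha'I+\kappa'\nabla G)(\alpha I+\kappa\nabla G)^{-1}.
\]
When $E=0$ this matrix is symmetric, and its norm is at most $\lambda$ by \eqref{eq:eig}. Restoring $E$ changes it by at most $C_L\eta$, because the inverse has norm at most $2L$.
\end{proof}

By (F2), (F3) and \eqref{eq:decay}, the map $G=\delta\,\id+(1-\delta)S$ is smooth and $L^{-1}I\preceq\nabla G\preceq LI$. Since $T=G^{-1}$, the lemma with $\eta=0$ proves (i) and (ii). For (iii), divide $[0,1]$ into $k=\lceil\log_{3/2}L\rceil$ equal intervals. By Gr\"onwall's inequality, the flow map $Y$ over each of them satisfies $\|\nabla Y-I\|\le e^{\lambda/k}-1\le\frac12$. \qed

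\section{Proof of Theorem~\ref{thm:neis}}\label{app:neis}

Fix $\lambda$ with $\frac12\log\beta<\lambda<\Lambda-2\pi$, and put $L=e^\lambda$, $\delta=1/L$ and $n=d-1$. To prove \eqref{eq:main} it suffices to show $\M(\Lambda)\le e^{\delta D}$. Let
\[
p(y)=\int_\R\rho_1(u,y)\ud u,\qquad y\in\R^n .
\]
This marginal is finite by \eqref{eq:decay}, and $\int p^2/\gamma_n\le e^D$ by the Cauchy--Schwarz inequality. The proof has four steps.

\medskip\noindent\textbf{Step 1: a compactly supported transverse flow.}

\begin{lemma}\label{lem:cpt}
For every $\zeta>0$ there is a smooth, compactly supported field $v:[0,1]\times\R^n\to\R^n$ with $\|\nabla v_s\|\le\lambda+\zeta$, whose time-one map $T$ satisfies
\[
\int p^2/q\le e^{\delta D}+\zeta,\qquad q:=T\#\gamma_n .
\]
\end{lemma}

\begin{proof}
Let $p_\sigma=p*\mathcal N(0,\sigma^2I)$, a smooth positive density with finite second moment. Mixtures of log-convex functions are log-convex. Hence $p\,e^{\beta|y|^2/2}$ and $p_\sigma e^{\beta|y|^2/2}$ are log-convex. The first fact and Jensen's inequality give $p_\sigma\ge e^{-\beta n\sigma^2/2}p$. By the second fact, (F2) and (F3), the Brenier map $S$ from $p_\sigma$ to $\gamma_n$ is smooth with $0\preceq\nabla S\preceq LI$.

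For small $\eta>0$, choose a smooth compactly supported $\chi:\R^n\to[0,1]$ that equals $1$ on $B(0,1/\eta)$ and satisfies $(1+|y|)|\nabla\chi|\le\eta$. This is possible because $\int^\infty\mathrm dr/(1+r)=\infty$. Set
\[
\tau(y)=1-(1-\delta)\chi(y)\in[\delta,1],\qquad G(y)=\tau(y)\,y+(1-\tau(y))S(y).
\]
Since $S$ grows at most linearly,
\[
\nabla G=\tau I+(1-\tau)\nabla S+(y-S)\otimes\nabla\tau=\tau I+(1-\tau)\nabla S+O(\eta).
\]
Here and below, $O(\eta)$ is uniform in $y$ for fixed $\sigma$. Lemma~\ref{lem:iso} gives a field $v$ with time-one map $T=G^{-1}$ and $\|\nabla v_s\|\le\lambda+O(\eta)$. By \eqref{eq:PL},
\[
q=\gamma_n(G)\det\nabla G\ge(1-O(\eta))\,e^{-\beta n\sigma^2/2}\,\gamma_n^{\tau}p^{1-\tau}.
\]
As $\eta\to0$ we have $\tau\to\delta$ pointwise, and $p\,(p/\gamma_n)^\tau\le p+p^2/\gamma_n$. Dominated convergence and Jensen's inequality give
\[
\limsup_{\eta\to0}\int p^2/q\le e^{\beta n\sigma^2/2}\int p\,(p/\gamma_n)^\delta\le e^{\beta n\sigma^2/2}e^{\delta D}.
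\]
We take $\sigma$ small, and then $\eta$ small.

It remains to make the support compact. Let $B_0$ be a centered ball containing the support of $\chi$, and put $u(s)=\log(\alpha+\kappa)$. Then $u\le0$, $u(0)=u(1)=0$, and $|u'|\le\lambda$ by \eqref{eq:eig}. Outside $B_0$ we have $G_s=e^{u(s)}\id$. So trajectories that start in $B_0$ lie in $e^{u(s)}B_0\subset B_0$ at time $s$, and $v_s(y)=u'(s)y$ outside $e^{u(s)}B_0$.

Multiply $v$ by a second cutoff $\tilde\chi$, with values in $[0,1]$, equal to $1$ on $B_0$ and satisfying $|y||\nabla\tilde\chi|\le\eta$. The gradient bound remains $\lambda+O(\eta)$, and trajectories that start in $B_0$ are unchanged. Let $\Psi$ be the flow of $\tilde\chi(y)y$. For $y\notin B_0$, the curve $\Psi_{u(s)}(y)$ stays outside $e^{u(s)}B_0$, so it is the new trajectory of $y$. It returns to $y$ at $s=1$. The time-one map is therefore unchanged.
\end{proof}

\noindent\textbf{Step 2: the autonomous field.}
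We realize $T$ as a return map, by the classical suspension construction. Choose $r$ so large that $v$ is supported in $B(0,r)$ and
\begin{equation}\label{eq:tail}
\int_{|x|>r}\rho_1^2/\rho_0\le\zeta .
\end{equation}
For $R>2r$, introduce cylindrical coordinates $(\theta,y)$, with $y_1>-R$, by
\[
x(\theta,y)=\big((R+y_1)\sin\theta,\ (R+y_1)\cos\theta-R,\ y_2,\dots,y_n\big).
\]
They cover $\R^d$ except for an axis of codimension two. We have $\mathrm dx=(R+y_1)\ud\theta\ud y$ and
\begin{equation}\label{eq:norm}
|x|^2=|y|^2+2R(R+y_1)(1-\cos\theta).
\end{equation}
Fix a small $\vartheta>0$, and put $\omega=2\pi+2\vartheta$, $t_-=2\vartheta/\omega$ and $t_+=1$. Let $s:[0,2\pi]\to[0,1]$ be smooth, equal to $0$ on $[0,\vartheta]$ and to $1$ on $[2\pi-\vartheta,2\pi]$, with $0\le s'\le1/(2\pi-3\vartheta)$. Define $b$ by
\[
\dot\theta=\omega,\qquad\dot y=\omega\,s'(\theta)\,v_{s(\theta)}(y),
\]
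extended periodically in $\theta$. The window then corresponds to exactly one turn.

The field $b$ is the sum of a rigid rotation, with Lipschitz constant $\omega$, and a smooth field supported in $\{|y|\le r\}$, away from the axis. The derivative of the second field in the unit angular direction $(R+y_1)^{-1}\partial_\theta$ is $O(1/R)$. Thus $b$ is smooth on $\R^d$ and
\[
\Lip(b)\le\omega+\frac{\omega(\lambda+\zeta)}{2\pi-3\vartheta}+O(1/R).
\]
This is less than $\Lambda$ when $\zeta$ and $\vartheta$ are small and $R$ is large.

\medskip\noindent\textbf{Step 3: the second moment.}
We let $R\to\infty$ with everything else fixed; constants in this step do not depend on $R$. Let $f_0,f_1,\bar f$ be the densities of $\rho_0,\rho_1,\omega\bar\rho$ in the coordinates $(\theta,y)$, extended periodically to $\theta\in\R$. Let $Y_{\theta,\theta'}$ be the transverse flow from angle $\theta$ to angle $\theta'$, which does not depend on $R$. Formula \eqref{eq:A} becomes
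\begin{equation}\label{eq:cyl}
\bar f(\theta,\cdot)=\int_{\theta-2\vartheta-2\pi}^{\theta-2\vartheta}Y_{\theta',\theta}\#f_0(\theta',\cdot)\ud\theta',\qquad
\A(\theta,y)=\int_{\theta+2\vartheta}^{\theta+2\vartheta+2\pi}\frac{f_1}{\bar f}\big(\theta',Y_{\theta,\theta'}(y)\big)\ud\theta'.
\end{equation}

For $|y|>r$ the flowline is a circle, and $\A=\int_0^{2\pi}f_1\ud\theta\big/\int_0^{2\pi}f_0\ud\theta$. The Cauchy--Schwarz inequality, \eqref{eq:norm} and \eqref{eq:tail} give
\begin{equation}\label{eq:outer}
\E_0\big[\A^2\mathbf 1_{|y|>r}\big]\le\zeta .
\end{equation}

Now let $|y|\le r$. By \eqref{eq:decay} and \eqref{eq:norm},
\begin{equation}\label{eq:conc}
f_k(\theta,y)\le CR\,e^{-R^2\theta^2/20}\qquad(|\theta|\le\pi,\ k=0,1).
\end{equation}
Since $x(u/R,y)\to(u,y)$, the substitution $u=R\theta$ gives
\begin{equation}\label{eq:lim}
p_R(y):=\int_{-\vartheta}^{\vartheta}f_1\ud\theta\to p(y),\qquad \int_{-\vartheta}^0f_0\ud\theta=\int_0^\vartheta f_0\ud\theta\to\tfrac12\gamma_n(y).
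\end{equation}
The first limit is pointwise and bounded. The second is uniform, by \eqref{eq:norm}.

Any interval of length $2\pi$ contains $[2\pi j-\vartheta,2\pi j]$ or $[2\pi j,2\pi j+\vartheta]$ for some integer $j$. For $\theta'$ in this subinterval, the map $Y_{\theta',\theta}$ in \eqref{eq:cyl} does not depend on $\theta'$. It preserves $\{|y|\le r\}$, and its Jacobian is bounded above and below. Hence $\bar f\ge c>0$ on $\{|y|\le r\}$, and then $\A\le C$ there by \eqref{eq:conc}.

Suppose in addition that $|\theta|\le\vartheta$. The first range of integration in \eqref{eq:cyl} contains $[-2\pi-\vartheta,-2\pi+\vartheta]$, on which $Y_{\theta',\theta}=T$. So, uniformly,
\begin{equation}\label{eq:fbar}
\bar f(\theta,y)\ge(1-o(1))\,q(y).
\end{equation}
The second range contains $[2\pi-\vartheta,2\pi+\vartheta]$, on which $Y_{\theta,\theta'}=T$. The rest of that range is at distance at least $\vartheta$ from $2\pi\mathbb Z$, and contributes $o(1)$ by \eqref{eq:conc}. Therefore
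\[
\A(\theta,y)\le(1+o(1))\,\frac{p_R}{q}\big(T(y)\big)+o(1).
\]
The set $\{|y|\le r,\ \vartheta<|\theta|\le\pi\}$ has $\rho_0$-measure $o(1)$. With \eqref{eq:outer} and \eqref{eq:lim}, we obtain
\[
\limsup_{R\to\infty}\E_0\A^2\le\int\gamma_n\,\big((p/q)\circ T\big)^2+\zeta=\int p^2/q+\zeta\le e^{\delta D}+2\zeta .
\]
Since $\zeta$ is arbitrary, \eqref{eq:main} follows. The statement about $\epsilon$ follows from $e^{2\pi-7}\epsilon/2<\log(1+\epsilon)$.

\medskip\noindent\textbf{Step 4: the window $[0,1]$.}
Keep the same field. Enlarging the window replaces $\bar f$ by a larger function $\hat f$. The new estimator is thus at most $\A+\A'$, where $\A'$ integrates $g=f_1/\hat f$ along the flowline over the angles $[\theta,\theta+2\vartheta]$. We have $\A'\le\A$ for $|y|>r$, and $\A'\le C$ for $|y|\le r$. If $|y|\le r$ and $|\theta|\le\vartheta$, then
\[
\A'(\theta,y)\le\int_\theta^\vartheta g(\theta',y)\ud\theta'+o(1),\qquad \hat f(\theta,y)\ge F(\theta):=\int_{-\vartheta}^\theta f_0(\theta',y)\ud\theta'.
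\]
For fixed $y$, Fubini's theorem gives
\[
\int_{-\vartheta}^\vartheta f_0(\theta)\Big(\int_\theta^\vartheta g\Big)^2\ud\theta=\iint_{[-\vartheta,\vartheta]^2} g(\theta')g(\theta'')F(\min\{\theta',\theta''\})\ud\theta'\ud\theta''\le(1+o(1))\frac{p_R^2}{q}.
\]
Here we used $gF\le f_1$ at the smaller angle, and \eqref{eq:fbar} at the larger one. So $\limsup\E_0(\A')^2\le e^{\delta D}+2\zeta$ as well, and $\limsup\E_0(\A+\A')^2\le4(e^{\delta D}+2\zeta)$. \qed

\section{Proof of Theorem~\ref{thm:lower} and Proposition~\ref{prop:sharp}}\label{app:lower}

\subsection{Preliminaries}
Write $\gamma=\gamma_d$. We use three standard Gaussian facts.
\begin{enumerate}
\item[(G1)] If $\gamma(E)=\Phi(a)$, the open $h$-neighborhood of $E$ has measure at least $\Phi(a+h)$ \cite{Bor}.
\item[(G2)] $\gamma\{|x|\ge2\sqrt d\}\le e^{-d/2}$. A $d\times k$ matrix with independent standard Gaussian entries and $k\le d$ has norm at most $3\sqrt d$, except with probability $e^{-d/2}$.
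\item[(G3)] If $\xi,\xi'\sim\gamma$ are jointly Gaussian with cross-covariance $\varrho I$, $0\le\varrho\le1$, then $\mathbb P(\xi\in E,\ \xi'\in E)\le\gamma(E)^{2/(1+\varrho)}$. This is hypercontractivity \cite{Nel}.
\end{enumerate}

By comparing volumes, a maximal $20\sqrt d$-separated subset of $B(0,40\sqrt d)$ has at least $2^d$ points. Choose $2^d$ of them, call them $\mu_i$, and set
\[
\rho_1=2^{-d}\sum_i\mathcal N(\mu_i,I),\qquad B_i^j=B(\mu_i,j\sqrt d).
\]
Then $\beta=1$, and $D\le1600d$ by \eqref{eq:mix}. In each part of the proof we discard at most $e^{d/3}$ indices and let $K$ be the union of the remaining balls $B_i^2$. For large $d$, (G2) gives
\begin{equation}\label{eq:K}
\rho_1(K^c)\le e^{-d/2}+2^{-d}e^{d/3}\le e^{-d/3}.
\end{equation}

\begin{lemma}\label{lem:light}
Let $T$ be $L$-Lipschitz with $L\ge1$, and let $E_i=T^{-1}(B_i^3)$. Call $i$ heavy for $T$ if $\gamma(E_i)>e^{-d/4}$, and light otherwise. There are at most $e^{d/4}$ heavy indices, and for large $d$,
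\[
\sum_{i\text{ light}}\gamma(E_i)\le e^{-d/(8L)} .
\]
\end{lemma}

\begin{proof}
The sets $E_i$ are at mutual distance at least $14\sqrt d/L$. This bounds the number of heavy indices, and shows that their $h$-neighborhoods are disjoint for $h=\sqrt d/(2L)$. If $i$ is light and $E_i\ne\emptyset$, then $\gamma(E_i)=\Phi(-a)$ with $a\ge\sqrt d/2\ge h$. By (G1), the $h$-neighborhood of $E_i$ has measure at least
\[
\Phi(h-a)=\int_a^\infty\gamma_1(u)\,e^{uh-h^2/2}\ud u\ge e^{ah/2}\Phi(-a)\ge e^{d/(8L)}\gamma(E_i).
\]
Summing over light $i$ proves the claim.
\end{proof}

From now on $\Lip(b)\le\Lambda$ and the window lies in $[-1,1]$. The maps $X_t$ with $|t|\le1$ are $e^\Lambda$-Lipschitz. A \emph{trajectory} means a flowline restricted to $[-1,1]$. For a set $K$, the function $\A_K\le\A$ vanishes unless the trajectory meets $K$. So \eqref{eq:AK} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:hit}
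\E_0\A^2\cdot\gamma\{x:\text{the trajectory of $x$ meets }K\}\ge\rho_1(K)^2 .
\end{equation}
The next two lemmas replace the missing bound on the speed.

\begin{lemma}\label{lem:length}
The length of a trajectory inside any ball of radius $\ell$ is at most $4\ell(2\Lambda+1)$.
\end{lemma}

\begin{proof}
A nonconstant trajectory $z$ has $\dot z\ne0$ and $|\ddot z|\le\Lambda|\dot z|$. Its unit tangent is therefore $\Lambda$-Lipschitz in time. Divide $[-1,1]$ into at most $2\Lambda+1$ intervals of length at most $1/\Lambda$. On each of them the tangent stays within $\frac12$ of a fixed unit vector $e$, so $\langle z,e\rangle$ increases at rate at least $|\dot z|/2$. Inside the ball, $\langle z,e\rangle$ ranges over an interval of length $2\ell$. Each time interval thus contributes length at most $4\ell$.
\end{proof}

\begin{lemma}\label{lem:times}
For $0<r\le\sqrt d$ there is a set $\mathcal T\subset[-1,1]$ of at most $Ce^{2\Lambda}\sqrt d/r$ times with the following property. If $|x|\le2\sqrt d$, $|t|\le1$ and $|X_t(x)|\le50\sqrt d$, then $|X_{t'}(x)-X_t(x)|\le r$ for some $t'\in\mathcal T$.
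\end{lemma}

\begin{proof}
Let $z(t)=X_t(0)$ and $\ell=52e^\Lambda\sqrt d$. For $|x|\le2\sqrt d$ and $|t|\le1$,
\[
|X_t(x)-z(t)|\le2e^\Lambda\sqrt d,\qquad |b(X_t(x))|\le|\dot z(t)|+2\Lambda e^\Lambda\sqrt d .
\]
By Lemma~\ref{lem:length}, the measure $\big(|\dot z|\mathbf 1_{|z|\le2\ell}+2\Lambda e^\Lambda\sqrt d\big)\ud t$ on $[-1,1]$ has mass at most $Ce^{2\Lambda}\sqrt d$. Divide $[-1,1]$ into as few intervals of mass at most $r$ as possible, and pick one time in each. If $|X_t(x)|\le50\sqrt d$, then $|z(t)|\le\ell$. Since $r<\ell$, the curve $z$ stays in $B(0,2\ell)$ throughout the interval containing $t$. During that interval the trajectory of $x$ therefore moves by at most $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(i) and (ii)}
For (i), discard the indices that are heavy for $T$, and put $q=T\#\gamma$. The Cauchy--Schwarz inequality gives $e^{D(\rho_1\|q)}q(K)\ge\rho_1(K)^2$. Now apply \eqref{eq:K} and Lemma~\ref{lem:light}.

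For (ii) we may assume $\Lambda\le\log d$, since otherwise the claimed lower bound is negative. Take $\mathcal T$ from Lemma~\ref{lem:times} with $r=\sqrt d$. Discard every index that is heavy for some $X_{t'}$ with $t'\in\mathcal T$. There are at most $Cd^2e^{d/4}\le e^{d/3}$ of these. If $|x|\le2\sqrt d$ and the trajectory of $x$ meets $B_i^2$, then $X_{t'}(x)\in B_i^3$ for some $t'\in\mathcal T$. By (G2) and Lemma~\ref{lem:light}, the probability of meeting $K$ is at most
\[
e^{-d/2}+Ce^{2\Lambda}\exp(-de^{-\Lambda}/8).
\]
Together with \eqref{eq:K} and \eqref{eq:hit}, this proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:lower}(iii)}
The argument is a quantitative form of Lebesgue's covering theorem, in the spirit of waist inequalities \cite{Gro}. It has three steps.

\medskip\noindent\textbf{Step 1: reduction to a covering problem.}
Let $H_i^j$ be the open set of points whose trajectory meets $B_i^j$. The balls $B_i^{10}$ are disjoint and lie in $B(0,50\sqrt d)$. A trajectory that meets several of the $B_i^4$ has length at least $6\sqrt d$ in each of the corresponding $B_i^{10}$. By Lemma~\ref{lem:length}, every point lies in at most $m:=\lceil100\Lambda\rceil$ of the sets $H_i^4$. In particular $\sum_i\gamma(H_i^4)\le m$.

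Discard the indices with $\gamma(H_i^4)>e^{-d/4}$; there are at most $me^{d/4}\le e^{d/3}$ of them. From now on, $i$ ranges over the remaining indices. Let $N$ be the complement of $\bigcup_iH_i^2$, and put $\nu=\gamma(N)$. On $N$ we have $\A=\A_{K^c}$. So \eqref{eq:AK} and \eqref{eq:K} give $\E_0[(1-\A)\mathbf 1_N]\ge\nu-e^{-d/3}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:nu}
\E_0\A^2-1\ge\nu/4\qquad\text{whenever }\nu\ge2e^{-d/3}.
\end{equation}

\noindent\textbf{Step 2: a random sphere.}
Let $\Gamma$ be a $d\times(m+1)$ matrix with independent standard Gaussian entries. Then $\Gamma u\sim\gamma$ for each $u$ in the unit sphere $\mathbb S^m$. Let $\mathcal U$ be an $(e^{-\Lambda}/10)$-net of $\mathbb S^m$, with
\[
|\mathcal U|\le(21e^\Lambda)^{m+1}\le e^{C_1\Lambda^2}
\]
for an absolute constant $C_1$. We claim that at least one of the following events always occurs:
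\begin{enumerate}
\item[(a)] $\|\Gamma\|>3\sqrt d$;
\item[(b)] $\Gamma u\in N$ for some $u\in\mathcal U$;
\item[(c)] $\Gamma u,\Gamma u'\in H_i^4$ for some $i$ and some $u,u'\in\mathcal U$ with $0.8\le|u-u'|\le1.2$.
\end{enumerate}

Suppose that (a) and (b) fail. If $|u-u'|\le e^{-\Lambda}/10$, the trajectories of $\Gamma u$ and $\Gamma u'$ stay within $\sqrt d$ of each other. Hence the open sets $O_i=\{u\in\mathbb S^m:\Gamma u\in H_i^3\}$ cover $\mathbb S^m$, with multiplicity at most $m$. So do their connected components. Take a finite subcover $(V_j)$ by components, a subordinate partition of unity $(\varphi_j)$, and points $u_j\in V_j$.

Some $V_j$ contains two points at distance exactly $1$. Otherwise, by connectedness, all distances within each $V_j$ are less than $1$, and $f(u)=\sum_j\varphi_j(u)u_j$ satisfies $|f(u)-u|<1$. The map $f/|f|$ is then homotopic to the identity of $\mathbb S^m$, and so it is surjective. This is impossible, because $f$ takes its values in a finite union of linear subspaces of $\R^{m+1}$ of dimension at most $m$.

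Replacing these two points by their nearest points in $\mathcal U$ gives (c), which proves the claim.

\medskip\noindent\textbf{Step 3: the union bound.}
The pairs in (c) have $\langle u,u'\rangle\in[0.28,0.68]$. By (G3), the probability of (c) is at most
\[
|\mathcal U|^2\sum_i\gamma(H_i^4)^{7/6}\le m\,e^{2C_1\Lambda^2-d/24}.
\]
Let $\Lambda\le c\sqrt d$, with $c$ small and $d$ large. Then $m+1\le d$, and by (G2) the events (a) and (c) have total probability at most $\frac12$. So (b) has probability at least $\frac12$, which forces
\[
\nu\ge\frac1{2|\mathcal U|}\ge\tfrac12e^{-C_1\Lambda^2}\ge2e^{-d/3}.
\]
The result follows from \eqref{eq:nu}. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}
(i) Let $\rho_1$ be $\gamma$ conditioned on $|x_1|>a$. Then $\KL(\rho_1\|\gamma)=D=-\log(2\Phi(-a))$. If $T$ is $L$-Lipschitz, the sets $E_\pm=T^{-1}\{\pm x_1>a\}$ are at distance at least $2a/L$. Write $\gamma(E_-)=\Phi(u)$. Then (G1) gives $\gamma(E_+)\le\Phi(-u-2a/L)$, and the log-concavity of $\Phi$ gives $\gamma(E_-)\gamma(E_+)\le\Phi(-a/L)^2$. By the data processing inequality,
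\[
D(\rho_1\|T\#\gamma)\ge\KL(\rho_1\|T\#\gamma)\ge-\tfrac12\log\big(4\gamma(E_-)\gamma(E_+)\big)\ge-\log\big(2\Phi(-a/L)\big).
\]
The ratio of the right side to $D$ tends to $1/L$ as $a\to0$.

(ii) Put $r=\sqrt{d/\beta}$ and $K=B(0,2r)$, so that $\rho_1(K)\ge\frac12$. For $|t|\le1$, the set $X_t^{-1}(B(0,3r))$ lies in a ball of radius $3re^\Lambda$. A ball of radius $a\sqrt d$ has Gaussian measure at most $(a\sqrt e)^d$. By Lemma~\ref{lem:times}, (G2) and \eqref{eq:hit},
\[
\frac1{4\M(\Lambda)}\le e^{-d/2}+Ce^{2\Lambda}\sqrt\beta\,\big(5e^\Lambda/\sqrt\beta\big)^d .
\]
If $\M(\Lambda)\le2$ and $d$ is large, this gives $(d+2)\Lambda\ge\frac{d-1}2\log\beta-d\log5-C$. The claim follows because $\log5<2$. \qed

\end{document}
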